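\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Rset{\mathbb R}
\def\Zset{\mathbb Z}
\def\Tset{\mathbb T}
\def\Cs{\mathcal C}
\def\Ds{\mathcal D}
\def\Fs{\mathcal F}
\def\Gs{\mathcal G}
\def\Hs{\mathcal H}
\def\Ss{\mathcal S}
\def\Ts{\mathcal T}
\def\Ws{\mathcal W}
\def\hD{\widehat{\mathcal D}}
\def\exc{\operatorname{exc}}
\def\pad{\operatorname{pad}}
\def\sm{\setminus}

\begin{document}

\title{Separated set-systems around arbitrary patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} \small
Danilov, Karzanov and Koshevoy proved that a weakly separated planar pattern
divides the subsets of $[n]$ compatible with it into \emph{pure} domains, any
two of which are separated from each other. We study patterns that are neither
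separated nor planar.

We show that the mutual separation of the domains needs no hypothesis on the
pattern. For strong separation the same holds for purity: the sets strongly
separated from an \emph{arbitrary} collection form a pure domain. For weak
separation this is false in general. We prove purity, with a rank formula, when
the pattern contains any number of disjoint balanced crossing pairs. This
extends both the theorem above and the theorem of Farber and Galashin on a
single pair. Neither disjointness nor balance can be dropped, and we determine
exactly which shapes of a crossing pair guarantee purity.
\end{quote}

\section{Introduction}\label{sec:intr}

We write $[n]=\{1,\ldots,n\}$ and $[p..q]=\{p,\ldots,q\}$, and denote by
$\Delta_n^k$ the collection of $k$-element subsets of $[n]$. The following two
relations go back to Leclerc and Zelevinsky~\cite{LZ}.
\medskip

\noindent\textbf{Definitions.} Sets $X,Y\subseteq[n]$ are \emph{strongly
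separated} if there are no $a<b<c$ with $a,c$ in one of $X\sm Y$, $Y\sm X$ and
$b$ in the other. Sets $X,Y$ of equal size \emph{cross} if there are cyclically
ordered $a,b,a',b'$ with $a,a'\in X\sm Y$ and $b,b'\in Y\sm X$. Sets of
arbitrary sizes cross if their images under
$$
\pad(X):=X\cup[(n+|X|+1)..2n]\in\Delta_{2n}^n
$$
do. Sets that do not cross are \emph{weakly separated}. (This is equivalent to
the original definition; see~\cite{OPS}.) An \emph{s-collection}
(\emph{w-collection}) consists of pairwise strongly (weakly) separated sets. A
domain $\Ds\subseteq 2^{[n]}$ is \emph{s-pure} (\emph{w-pure}) if its
inclusion-wise maximal s-collections (w-collections) all have one size, the
\emph{rank} of $\Ds$.
\medskip

The s-purity of $2^{[n]}$ was proved in~\cite{LZ}. Its w-purity, conjectured
there, was proved in~\cite{DKK2,OPS}, along with the following theorem. It is
the only earlier purity result on which our proofs depend.

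\begin{theorem}[\cite{DKK2,OPS}]\label{tm:grass}
The domain $\Delta_n^k$ is w-pure of rank $k(n-k)+1$.
\end{theorem}

For a collection $\Ss\subseteq2^{[n]}$, let $\Ds_\Ss$ (resp.\ $\hD_\Ss$) consist
of the subsets of $[n]$ that are weakly (resp.\ strongly) separated from all
members of $\Ss$. When $\Ss\subseteq\Delta_n^k$, we put
$\Ss^\perp:=\Ds_\Ss\cap\Delta_n^k$.

Extending results on Grassmann necklaces~\cite{OPS,DKK3}, Danilov, Karzanov and
Koshevoy~\cite[Theorem~5.4]{DKK} considered a w-collection $\Ss$ that is the
vertex set of a graph embedded in a zonogon. They proved that members of
$\Ds_\Ss$ lying in different faces are weakly separated, and hence that each
face gives a w-pure domain. They also gave a version for strongly separated
cycles~\cite[Theorem~2.3]{DKK}. The weak version follows as well from the theorem
of Oh and Speyer~\cite{OS} on mutations that fix a given w-collection. All these
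arguments extend $\Ss$ to a tiling, so they need $\Ss$ to be separated.

Farber and Galashin~\cite{FG} took a step beyond separated $\Ss$. They proved
that $\{I,J\}^\perp$ is w-pure when $I,J$ is a \emph{balanced} crossing pair,
found its rank, and remarked that their theorem fails for some unbalanced pairs.

We ask what remains of the theorem of~\cite{DKK} when its hypotheses on the
pattern are removed. There are three answers.
\begin{itemize}
\item Mutual separation remains in full, with faces replaced by winding numbers
(Theorem~\ref{tm:wind}).
\item Strong purity remains in full: $\hD_\Ss$ is s-pure for every $\Ss$
(Theorem~\ref{tm:strong}).
\item Weak purity can fail, even inside a simple closed curve. It holds when the
crossing pairs of $\Ss$ are disjoint and balanced, and slightly beyond that
(Theorem~\ref{tm:weak}). The condition that we impose on the shape of a pair is
best possible (Theorem~\ref{tm:sharp}).
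\end{itemize}

The proofs use no tilings, but several ideas have earlier sources. A winding
number is computed from separating chords in~\cite[Proposition~9.10]{OPS}. The
sets separated from a balanced pair are described in~\cite{FG}, where chains
inside blocks and a projection like our passage to block counts also appear. The
rank of our grids is an instance of the alignment count of~\cite{OPS,DKK3}. Our
induction for strong separation, which fixes one more set at a time, is in the
spirit of~\cite{OS}.

Section~\ref{sec:patterns} defines patterns and states the theorems.
Section~\ref{sec:tools} develops two tools, cuts and grids.
Section~\ref{sec:proofs} proves the positive results, and
Section~\ref{sec:limits} shows the limits of weak purity.
\medskip

\noindent\textbf{Additional notation.} A set is identified with its
characteristic vector. Thus $X-Y$ is a vector, $X\le Y$ is an entrywise
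inequality, and $X\sm Y$ is the set difference. The unit vectors of $\Rset^N$
are $e_1,\ldots,e_N$. We shorten $X\cup\{i\}$ to $Xi$, and $\{1,3\}$ to $13$.

\section{Patterns and their cells}\label{sec:patterns}

As in~\cite{DKK}, take unit vectors $\xi_1,\ldots,\xi_n$ in the upper
half-plane, in clockwise order, and draw a set $X$ as the point
$\sum_{i\in X}\xi_i$. A \emph{pattern} is a graph $\Hs$ on a vertex set
$\Ss\subseteq2^{[n]}$ whose edges have the form $\{X,Xi\}$ (\emph{1-edges}) or
$\{Xi,Xj\}$ (\emph{2-edges}). Edges are drawn as segments. Nothing else is
assumed: vertices may cross as sets, and edges may intersect in the plane.

\begin{theorem}\label{tm:wind}
Let $\Hs$ be any pattern, with vertex set $\Ss$. No member of $\Ds_\Ss\sm\Ss$
lies on an edge of $\Hs$. If a closed walk in $\Hs$ has different winding
numbers around $X,Y\in\Ds_\Ss\sm\Ss$, then $X$ and $Y$ are weakly separated. If
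$\Hs$ has only 1-edges, the same holds for $\hD_\Ss$ and strong separation.
\end{theorem}

Put two members of $\Ds_\Ss\sm\Ss$ in the same \emph{cell} if every closed walk
has equal winding numbers around them. For a graph embedded in the plane, the
cells are given by the faces. By Theorem~\ref{tm:wind}, a maximal w-collection in
$\Ds_\Ss$ consists of $\Ss\cap\Ds_\Ss$ and of maximal w-collections chosen
independently in the cells. Therefore,
\begin{equation}\label{eq:cells}
\text{if $\Ds_\Ss$ is w-pure, then so is every union of cells.}
\end{equation}
Members of $\Ss\cap\Ds_\Ss$ may be added to such a union without affecting
purity. For patterns with 1-edges only, the same applies to $\hD_\Ss$. It remains
to decide when the whole domain is pure.

\begin{theorem}\label{tm:strong}
For every $\Ss\subseteq2^{[n]}$, the domain $\hD_\Ss$ is s-pure. Any two maximal
s-collections in it are connected by a sequence of such collections in which each
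step replaces one set.
\end{theorem}

For weak separation we need more terminology. Let $I,J\in\Delta_n^k$ cross, and
let $d=d(I,J):=|I\sm J|$. In the cyclic order, $I\triangle J$ splits into maximal
runs of elements of $I\sm J$ and of $J\sm I$. These are the \emph{blocks} of the
pair. They have two \emph{colours}, $I$ and $J$, and their sizes
$p_1,\ldots,p_m$ (with $m\ge4$ and $p_i<d$) form the \emph{shape} of the pair.
The \emph{excess} is
$$
\exc(I,J):=(\text{largest size of an $I$-block})
+(\text{largest size of a $J$-block})-d .
$$
A pair with four blocks has nonnegative excess. Consequently,
\begin{equation}\label{eq:two}
\begin{array}{l}
\text{if $\exc(I,J)\le0$, any two blocks have total size at most $d$;}\\
\text{if $\exc(I,J)<0$, any two blocks have total size less than $d$.}
\end{array}
\end{equation}
So the pairs of negative excess are exactly the \emph{balanced} pairs
of~\cite{FG}. When $\exc(I,J)\le0$, define
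$$
\delta(I,J):=(d-1)^2-\sum_{i=1}^m\binom{p_i}{2}-\epsilon ,
$$
where $\epsilon$ is the number of pairs of non-consecutive blocks that have
different colours and total size $d$. For a balanced pair, $\epsilon=0$. For sets
of different sizes, all these notions refer to $\pad(I),\pad(J)$.

\begin{theorem}\label{tm:weak}
Let $\Ss\subseteq2^{[n]}$, and let $\{I_t,J_t\}$, $t=1,\ldots,r$, be all the
crossing pairs in $\Ss$. Assume that:
\begin{itemize}
\item[\rm(P1)] no set belongs to two of these pairs;
\item[\rm(P2)] all of them have negative excess, except at most one, which has
zero excess.
\end{itemize}
Then $\Ds_\Ss$ is w-pure of rank $\binom{n+1}{2}+1-\sum_t\delta(I_t,J_t)$, and
every cell of every pattern on $\Ss$ is w-pure. If $\Ss\subseteq\Delta_n^k$, then
$\Ss^\perp$ is w-pure of rank $k(n-k)+1-\sum_t\delta(I_t,J_t)$.
\end{theorem}

Together with Theorem~\ref{tm:wind}, the case $r=0$ contains Theorem~5.4
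of~\cite{DKK}. The purity theorem of~\cite{FG} is the case in which $\Ss$ is one
pair of negative excess. The bound on the excess cannot be relaxed for any shape.

\begin{theorem}\label{tm:sharp}
Fix a shape. The domain $\{I,J\}^\perp$ is w-pure for all $n,k$ and all pairs
$I,J\in\Delta_n^k$ of this shape if and only if the excess is at most zero.
\end{theorem}

\section{Cuts and grids}\label{sec:tools}

\subsection{Cuts}

Regard $v\in\Rset^N$ as a step function on the circle $\Tset=\Rset/N\Zset$,
equal to $v_i$ on the unit arc centred at $i$. Let $v\ne0$ have zero sum. A
\emph{cut} of $v$ is a pair $(s,t)$ of points of $\Tset$ such that $v\ge0$ on the
arc $(s,t)$ and $v\le0$ on the arc $(t,s)$. We call $v$ \emph{unimodal} if it has
a cut, that is, if no four cyclically ordered entries alternate in sign. Distinct
sets $X,Y$ of equal size are weakly separated exactly when $X-Y$ is unimodal.

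The cuts of $v$ form a product of two closed arcs. This product depends only on
the signs of the entries, and it can only grow when some entries vanish. So,
along a closed polygonal curve of unimodal vectors, cuts can be chosen
continuously, provided that we pause at finitely many moments to slide $s$ and
$t$. The number of turns made by $s$ is the \emph{rotation number} of the curve.

\begin{lemma}\label{lm:rot}
Let $\eta_1,\ldots,\eta_N$ be the vertices of a convex polygon in clockwise
order, and let $\pi(v):=\sum v_i\eta_i$. Then $\pi(v)\ne0$ for unimodal $v$. The
rotation number of a curve equals the clockwise winding number of its image under
$\pi$ around the origin. In particular, it does not depend on the chosen cuts.
\end{lemma}

\begin{proof}
Identify $\Tset$ with the boundary of the polygon so that $i$ goes to $\eta_i$.
The chord from $s$ to $t$ strictly separates the vertices with $v_i>0$ from those
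with $v_i<0$. Since $\sum v_i=0$, the vector $\pi(v)$ is nonzero and is not
parallel to the chord. Hence it makes as many turns as the direction of the
chord, and the latter makes as many turns as its end $s$.
\end{proof}

\begin{lemma}\label{lm:edge}
If $u,u'$ are unimodal integer vectors and $u'-u=e_b-e_a$, then all points of the
segment $[u,u']$ are unimodal.
\end{lemma}

\begin{proof}
All interior points have the same signs as the midpoint $w$. These are the signs
of $u$ or of $u'$, unless $(u_a,u_b)$ is $(1,0)$ or $(0,-1)$. By symmetry consider
the first case, where $w_a=w_b=1/2$. An alternating quadruple for $w$ must use
both $a$ and $b$, so it has the form $a,x,b,y$ with $w_x,w_y\le-1$. As
$\sum w_i=0$, there is one more positive entry. It can replace $a$ or $b$ in the
quadruple, which gives an alternating quadruple for $u'$ or $u$, a contradiction.
\end{proof}

\begin{prop}\label{pr:equal}
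Let $X,Y\in\Rset^N$ be distinct, with $X-Y$ not unimodal. Let $S$ run along a
closed polygonal curve on which both $S-X$ and $S-Y$ are unimodal. Then the curves
$S-X$ and $S-Y$ have equal rotation numbers.
\end{prop}

\begin{proof}
Paint a unit arc red if $X>Y$ on it, and blue if $X<Y$. Ignoring unpainted arcs,
we see $m\ge4$ runs of alternating colours. Take a continuous monotone map
$\theta:\Tset\to\Rset/m\Zset$ of degree one that is constant on unpainted arcs,
is strictly increasing on painted ones, and maps the $i$th run onto $[i-1,i]$. Let
$(s,t)$ and $(s',t')$ be continuously chosen cuts of $S-X$ and $S-Y$. We show
that $\theta(s')-\theta(s)$ never equals $2$. This difference then has degree
zero, which proves the proposition.

Suppose that $\theta(s')-\theta(s)=2$. Then each of the arcs $(s,s')$ and
$(s',s)$ contains both colours. Also, the first colour after $s$ is the first
colour after $s'$, and the last colour before $s$ is the last colour before $s'$.
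On $(s,t)\cap(t',s')$ we have $X\le S\le Y$, so there is no red. On
$(t,s)\cap(s',t')$ we have $Y\le S\le X$, so there is no blue. Each of the four
possible cases now gives a contradiction.
\begin{itemize}
\item If $t,t'\in[s',s]$, then $(s,s')$ has no red.
\item If $t,t'\in[s,s']$, then $(s',s)$ has no blue.
\item Let $t\in(s,s')$ and $t'\in(s',s)$. Then $(s,t)$ has no red. It has some
blue, because $S>X$ somewhere on it. Likewise $(s',t')$ has red and no blue. So
the first colours after $s$ and $s'$ differ.
\item Let $t\in(s',s)$ and $t'\in(s,s')$. In the same way, $(t,s)$ has red and no
blue, while $(t',s')$ has blue and no red. So the last colours before $s$ and $s'$
differ. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lm:support}
If a curve of unimodal vectors has nonzero rotation number, then for any
$a\ne b$ it contains a vector $v$ with $v_a\le0\le v_b$.
\end{lemma}

\begin{proof}
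Traverse the curve periodically and lift its cuts to real functions with
$s<t<s+N$. For a suitable direction of time, $s$ and $t$ go from $-\infty$ to
$+\infty$. Lift $a,b$ so that $a<b<a+N$, and consider the last moment at which
$s\le a$ or $t\le b$. At this moment $s\ge a$ and $t\ge b$, with at least one
equality. Hence $s\le b\le t\le a+N\le s+N$, and $v_b\ge0\ge v_a$.
\end{proof}

\subsection{Grids}

Let $H,E\subseteq[n]$ be disjoint, with $|E|=2d$ and $|H|=k-d$. Split $E$, in its
cyclic order, into consecutive intervals $B_1,\ldots,B_m$ of sizes $p_i\le d$, and
give each $B_i$ an arbitrary linear order $\prec$. The \emph{grid} $\Gs$ consists
of the sets $Z\in\Delta_n^k$ such that $Z\sm E=H$ and each $Z\cap B_i$ is an
initial segment of $(B_i,\prec)$. A member of $\Gs$ is determined by its
\emph{counts} $|Z\cap B_i|$. The difference of two members does not change sign
inside any $B_i$, so whether they cross depends only on their counts.

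A \emph{window} is an interval of $d$ elements in the cyclic order of $E$. The
members of $\Gs$ having the counts of a window form the \emph{rim}. As the window
slides around $E$, we get a closed walk along the rim by 2-edges. For $m\ge4$,
different windows have different counts, so the rim has $2d$ members.

\begin{prop}\label{pr:grid}
{\rm(i)} Each rim set is weakly separated from all of $\Gs$.

{\rm(ii)} If $S\in\Delta_n^k\sm\Gs$ is weakly separated from the rim, then it is
weakly separated from all of $\Gs$.

{\rm(iii)} $\Gs$ is w-pure of rank $d^2+1-\sum_i\binom{p_i}{2}$.
\end{prop}

\begin{proof}
(i) Let $R$ be a rim set and $Z\in\Gs$. Then $R-Z$ is nonnegative on the
intervals $B_i$ inside the window and nonpositive on those outside it. It does not
change sign on either of the at most two intervals at the ends of the window. So
$R$ and $Z$ do not cross.

(ii) Suppose that $S$ crosses $Z\in\Gs$. Then $Z$ is not on the rim. Let $R$ move
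continuously along the rim walk. While the tail of the window passes through
$B_i$, the restriction of $R-Z$ to $B_i$ goes monotonically from nonnegative to
nonpositive. Keep $s$ at the beginning of $B_i$ until this restriction vanishes,
and then slide $s$ to the beginning of $B_{i+1}$. Move $t$ similarly with the head
of the window. This gives continuous cuts of $R-Z$ with rotation number $1$.

By Lemma~\ref{lm:edge} and Proposition~\ref{pr:equal}, the curve $R-S$ has
rotation number $1$ too. By Lemma~\ref{lm:support}, for any $a\ne b$ it has a
point with $R_a\le S_a$ and $R_b\ge S_b$. Outside $E$ the vector $R$ is constant,
so $S\sm E=H$. If $a\prec b$, then $R_a\ge R_b$ along the whole walk, so
$S_a\ge S_b$. Thus $S\in\Gs$, a contradiction.

(iii) We may assume that $H=\emptyset$, $E=[2d]$, and that each $B_i$ is ordered
along the cycle. If all $p_i=1$, apply Theorem~\ref{tm:grass}. Otherwise we may
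assume $B_1=[p]$ with $p\ge2$. Splitting off the element $p$ gives a grid
$\Gs'\supset\Gs$, for which the claim holds by induction.

Let $Z\in\Gs'\sm\Gs$. Then $Z\cap B_1=[j]\cup\{p\}$ with $0\le j\le p-2$. Put
$K:=[(p+1)..(p+d-j-1)]$. If $K\not\subseteq Z$, then $Z$ has an element after $K$,
and so $Z$ crosses the rim set $[j+1]\cup K$ of $\Gs$. Hence only the $p-1$ sets
$[j]\cup\{p\}\cup K$ in $\Gs'\sm\Gs$ can be weakly separated from the rim of
$\Gs$. They lie on the rim of $\Gs'$. By (i), adding them to any maximal
w-collection of $\Gs$ gives a maximal w-collection of $\Gs'$. It remains to note
that $\binom p2-\binom{p-1}2=p-1$.
\end{proof}

\subsection{Sets separated from a crossing pair}

Fix a crossing pair $I,J\in\Delta_n^k$, and put $H:=I\cap J$ and
$E:=I\triangle J$. A \emph{grid of the pair} is a grid with these $H,E$ whose
intervals are the blocks. Every such grid contains $I$ and $J$.

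Call $S\in\Delta_n^k$ \emph{regular} if the cycle $[n]$ splits into four
consecutive intervals $L,U,R,V$, possibly empty, such that:
\begin{itemize}
\item $S\ge I\cup J$ on $U$, and $S\le H$ on $V$;
\item each of $L,R$ is empty, or begins and ends in one block and meets no other
block;
\item $S=H$ on $(L\cup R)\sm E$.
\end{itemize}
A regular member of a grid of the pair lies on its rim. Indeed, it contains the
blocks inside $U$ and avoids those inside $V$. There is at most one further block
at each end, and these two cannot coincide, since all blocks have size less than
$d$. So its counts are those of a window.

If $B,B'$ are non-consecutive blocks of different colours with $|B|+|B'|=d$, call
$H\cup B\cup B'$ and $H\cup(E\sm(B\cup B'))$ \emph{exceptional} sets, and call
them \emph{mates} of each other. They belong to $\{I,J\}^\perp$ and to every grid
of the pair. Mates cross, with four blocks. Exceptional sets that are not mates do
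not cross. Indeed, here $m\ge6$, so two such pairs of blocks share a block; and
then one of the two set differences lies in a single block.

\begin{lemma}\label{lm:regular}
If $\exc(I,J)\le0$, then every $S\in\{I,J\}^\perp$ is regular or exceptional.
\end{lemma}

\begin{proof}
Choose cyclic intervals $\alpha,\beta$ such that $S\ge I$ on $\alpha$ and $S\le I$
off $\alpha$, and likewise for $\beta$ and $J$. On $\alpha\cap\beta$ we have
$S\ge I\cup J$, and off $\alpha\cup\beta$ we have $S\le H$. On $\alpha\sm\beta$ we
have $I\le S\le J$, and on $\beta\sm\alpha$ we have $J\le S\le I$. So an interval
contained in one of these two differences meets at most one block, and $S=H$ on it
outside $E$.

If the ends of $\alpha$ and $\beta$ interlace, or if one interval contains the
other, the four ends give the required splitting. (Elements outside $E$ at the
ends of $L$ and $R$ are moved to $U$ or $V$.) If $\alpha\cap\beta=\emptyset$, then
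$S\subseteq H\cup B\cup B'$ for two blocks $B,B'$ of different colours. Since
$|S|=|H|+d$ and $|B|+|B'|\le d$, equality holds. Then $S$ is regular if $B,B'$ are
consecutive, and exceptional otherwise. The case $\alpha\cup\beta=[n]$ follows by
taking complements.
\end{proof}

The next statement is the main step towards Theorem~\ref{tm:weak}.

\begin{prop}\label{pr:fit}
Let $\exc(I,J)\le0$, and let $\Ts\subseteq\{I,J\}^\perp$. Suppose that every
crossing pair in $\Ts$ has excess at most zero, and has negative excess if
$\exc(I,J)=0$. Then some grid of the pair $I,J$ has all its members weakly
separated from all regular members of $\Ts$.
\end{prop}

\begin{proof}
For each regular $S\in\Ts$, fix a splitting $L_S,U_S,R_S,V_S$. Let $<$ be the
order along the cycle inside a block. For $x\in S\cap E$ and $y\in E\sm S$, draw
an arrow $x\to y$ if $x,y\in L_S$ and $x<y$, or if $x,y\in R_S$ and $y<x$.

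Suppose that there is no directed cycle. Order each block so that $x\to y$ implies
$x\prec y$, and let $Z$ belong to the resulting grid. Then $S-Z$ is nonnegative on
$U_S$ and nonpositive on $V_S$. On $L_S$ no positive entry precedes a negative
one, and on $R_S$ no negative entry precedes a positive one. So $S$ and $Z$ do not
cross, as required.

It remains to exclude cycles. If $x\to y$ and an element $w$ of the block lies
between $x$ and $y$, then $x\to w$ or $w\to y$. A cycle of length at least three
has an arrow passing over another of its vertices, so it can be shortened. Thus we
may suppose that there is a cycle of length two. This means that some block $B$
contains $a<b$ such that, for regular $S,T\in\Ts$,
$$
a,b\in L_S\cap R_T,\qquad a\in S\sm T,\qquad b\in T\sm S .
$$

Read the cycle $[n]$ starting just after $b$. We meet $U_S,R_S,V_S$ in this order,
and $V_T,L_T,U_T$ in this order. Complementing all sets and interchanging $S$ with
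$T$ swaps the roles of $R_S$ and $L_T$. So we may assume that $L_T$ starts no
later than $R_S$. Then $V_T\subseteq L_S\cup U_S$ and
$V_S\subseteq L_T\cup U_T\cup R_T$. In particular, $S\ge T$ on $V_T$ and $S\le T$
on $V_S$.

If $L_T\cup R_S$ meets at most one block other than $B$, call it $B'$ (or put
$B':=B$ if there is none), and let $P:=V_T$. Otherwise $L_T$ and $R_S$ meet two
different blocks other than $B$, and hence $L_T\subseteq U_S$. In this case let
$B'$ be the block meeting $R_S$, and let $P:=V_T\cup L_T$. In both cases $P$ is an
interval in $L_S\cup U_S$ on which $S\ge T$. Moreover, the set $F:=B\cup B'$
contains all elements of $E$ in $L_S\cup R_S\cup R_T\cup(L_T\sm P)$. Put
$$
G:=I\cup J,\qquad \mu:=|P\cap(S\sm T)|,\qquad \nu:=|V_S\cap(T\sm S)| .
$$

An element of $G\sm T$ lies in $P$ or in $F$, and an element of $P\cap G$ lies in
$S$ or in $B$. Since $|G|=|T|+d$, we get
$$
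d+|T\sm G|=|G\sm T|\le\mu+|F\sm T| .
$$
An element of $T\sm S$ lies in $V_S$, or outside $G$, or in $F$. Therefore
$$
|T\sm S|\le\nu+|T\sm G|+|F\cap T| .
$$
Adding the two inequalities gives
\begin{equation}\label{eq:key}
\mu+\nu-|T\sm S|\ \ge\ d-|F| .
\end{equation}
By~\eqref{eq:two}, the right side is nonnegative, and it is positive when
$\exc(I,J)<0$. Since $a\notin P$ and $b\notin V_S$, both $\mu$ and $\nu$ are less
than $|S\sm T|=|T\sm S|$. So both are positive by~\eqref{eq:key}. As $a,b,P,V_S$
occur in this cyclic order, $S$ and $T$ cross. The elements counted by $\mu$ lie
in one block of the pair $S,T$, and those counted by $\nu$ lie in one block of the
other colour. Hence $\exc(S,T)\ge d-|F|$, contrary to the hypothesis.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{tm:wind}}

Send $X\subseteq[n]$ to $\widetilde X:=(X,\,n-|X|)\in\Zset^{n+1}$. The vector
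$\pad(X)-\pad(Y)$ does not change sign on $[(n+1)..2n]$. Hence distinct $X,Y$ are
weakly separated exactly when $\widetilde X-\widetilde Y$ is unimodal. Every edge
of $\Hs$ becomes a step $e_b-e_a$. The points $\xi_1,\ldots,\xi_n,0$ are the
vertices of a convex polygon, and the corresponding map $\pi$ takes $\widetilde X$
to the point representing $X$. (The case $n=1$ is trivial.)

Let $X\in\Ds_\Ss\sm\Ss$. By Lemma~\ref{lm:edge}, every point of every lifted edge
differs from $\widetilde X$ by a unimodal vector. By Lemma~\ref{lm:rot}, $X$ lies
on no edge, and winding numbers around $X$ are rotation numbers. If two such sets
cross, these numbers coincide by Proposition~\ref{pr:equal}.

For strong separation we use the \emph{double}
$$
X^*:=X\cup\{n+i: i\in[n]\sm X\}\in\Delta_{2n}^n .
$$
If $X-Y\ne0$ has $c$ sign changes in the linear order, then $X^*-Y^*$ has $2c$
cyclic sign changes for odd $c$, and $2c+2$ for even $c$. So $X,Y$ are strongly
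separated exactly when $X^*,Y^*$ do not cross. A 1-edge becomes a step $e_b-e_a$.
For the convex polygon $\xi_1,\ldots,\xi_n,-\xi_1,\ldots,-\xi_n$, the map $\pi$
reproduces the original drawing up to a translation and a factor $2$. The same
argument now applies. \qed

\subsection{Proof of Theorem~\ref{tm:strong}}

In this subsection every set is replaced by its double, so that failure of strong
separation becomes crossing. The difference of two doubles changes sign under the
half-turn $i\mapsto i+n$. Hence the blocks of a crossing pair $X,Y$ come in
antipodal pairs, and there are at least three such pairs. Changing $X$ to agree
with $Y$ on one antipodal pair of blocks gives another double $Z$, which we call a
\emph{step from $X$ towards $Y$}. It does not cross $X$, and
$|Z\triangle Y|<|X\triangle Y|$.

\begin{lemma}\label{lm:step}
If $X,Y\in\hD_\Ss$ cross, then every step $Z$ from $X$ towards $Y$ is in
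$\hD_\Ss$.
\end{lemma}

\begin{proof}
Let $S\in\Ss$. One of the two arcs of a cut of $S-X$ contains a half-circle. By
antisymmetry, $S-X$ has a cut whose arcs are half-circles, and so does $S-Y$.
These two cuts divide the circle into four consecutive arcs, possibly degenerate.
On one of them $S\ge X\cup Y\ge Z$, and on the opposite one $S\le X\cap Y\le Z$.
On each of the other two, $X\le S\le Y$ throughout or $Y\le S\le X$ throughout.
Such an arc meets at most one block, so $Z$ coincides on it with $X$ or with $Y$,
and $S-Z$ does not change sign there. Thus $S$ and $Z$ do not cross.
\end{proof}

Let $\Gamma$ be the graph whose vertices are the members of $\hD_\Ss$ that cross
at least one other member of $\hD_\Ss$. Two vertices are adjacent when they do not
cross.

\begin{lemma}\label{lm:two}
If $\Gamma$ is disconnected, then it has exactly two vertices.
\end{lemma}

\begin{proof}
Choose vertices $X,Y$ in different components with $|X\triangle Y|$ minimum. Let
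$Y'$ be any vertex outside the component of $X$. Both $Y$ and $Y'$ cross $X$. We
claim that $X\triangle Y'\subseteq X\triangle Y$.

Suppose that $a\in(X\triangle Y')\sm(X\triangle Y)$. Take elements $b$ and $c$
from the two blocks of the pair $X,Y'$ that follow the block of $a$. Then
$a,b,c,a+n$ is an alternating quadruple for $X-Y'$. Among the three or more
antipodal pairs of blocks of $X,Y$, one avoids $b$ and $c$. The corresponding step
$Z$ from $X$ towards $Y$ agrees with $X$ on the quadruple, so it crosses $Y'$. By
Lemma~\ref{lm:step}, $Z$ is a vertex of $\Gamma$. It is adjacent to $X$ and closer
to $Y$, contrary to the choice of $X,Y$. This proves the claim.

By minimality, $Y'=Y$. So $Y$ is the only vertex outside the component of $X$.
Symmetrically, $X$ is the only vertex outside the component of $Y$.
\end{proof}

We now prove the theorem by induction on $|\hD_\Ss|$, for all $\Ss$ at once. If
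$\Gamma$ is empty, there is only one maximal s-collection. If $\Gamma$ is
disconnected, Lemma~\ref{lm:two} shows that there are two, and they differ by one
replacement.

Let $\Gamma$ be nonempty and connected. Every maximal s-collection contains a
vertex of $\Gamma$. Those containing a given vertex $X$ are exactly the maximal
s-collections of the smaller domain $\hD_{\Ss\cup\{X\}}$. By induction, they have
equal size and are connected by replacements. Any two adjacent vertices lie in a
common maximal s-collection, so the connectedness of $\Gamma$ finishes the proof.
\qed

\subsection{Proof of Theorem~\ref{tm:weak}}

First let $\Ss\subseteq\Delta_n^k$, and let $\Ws$ be a maximal w-collection in
$\Ss^\perp$. It contains every member of $\Ss$ that is in no crossing pair. For
each $t$, put
$$
\Ts_t:=\Ws\cup\{I_s,J_s: s\ne t\}.
$$
By (P1), $\Ts_t\subseteq\{I_t,J_t\}^\perp$, and the only crossing pairs in $\Ts_t$
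are the pairs $\{I_s,J_s\}$. By (P2), Proposition~\ref{pr:fit} gives a grid
$\Gs_t$ of the pair $I_t,J_t$ that is weakly separated from the regular members of
$\Ts_t$. The other members of $\Ts_t$ are exceptional, so they lie in $\Gs_t$, as
do $I_t$ and $J_t$. Hence the rim of $\Gs_t$ is weakly separated from
$\Ss\cup\Ws$. By maximality, it is contained in $\Ws$.

Extend $\Ws\cup\{I_1,\ldots,I_r\}$ to a maximal w-collection $\Cs$ in
$\Delta_n^k$. Let $\Cs_t$ consist of the members of $\Cs$ that cross $J_t$. The
maximality of $\Ws$ gives $\Cs\sm\Ws=\bigcup_t\Cs_t$, and
Proposition~\ref{pr:grid}(ii) gives $\Cs_t\subseteq\Gs_t$. The collections
$\Cs_t$ are disjoint. Indeed, of two indices $s\ne t$, one, say $t$, belongs to a
balanced pair. Then $J_s$ is regular with respect to $I_t,J_t$, so it crosses no
member of $\Gs_t$.

It remains to show that $|\Cs_t|=\delta(I_t,J_t)$. By
Proposition~\ref{pr:grid}(ii), $\Cs\cap\Gs_t$ is a maximal w-collection in
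$\Gs_t$. So it has $d^2+1-\sum_i\binom{p_i}2$ members, where $d$ and $p_i$ refer
to $I_t,J_t$. Those not in $\Cs_t$ lie in $\{I_t,J_t\}^\perp$. By
Lemma~\ref{lm:regular}, they are the $2d$ rim sets and some exceptional sets. So
it suffices to prove that $\Ws$ contains one of any two mates $Z,Z'$; clearly
$\Cs$ cannot contain both.

If mates exist, then $\exc(I_t,J_t)=0$. Neither mate crosses a member of $\Ts_t$,
except possibly the other mate. Also $\{Z,Z'\}$ has four blocks, so by (P2) it is
not one of the pairs $\{I_s,J_s\}$. Therefore, if $Z'\in\Ts_t$, then $Z'\in\Ws$.
If $Z'\notin\Ts_t$, then $Z$ is weakly separated from $\Ss\cup\Ws$, and so
$Z\in\Ws$. We conclude, by Theorem~\ref{tm:grass}, that
$$
|\Ws|=k(n-k)+1-\sum\nolimits_t\delta(I_t,J_t).
$$

Now let $\Ss\subseteq2^{[n]}$. The image $\pad(2^{[n]})$ is a grid $\Gs$ in
$\Delta_{2n}^n$. Its intervals are $\{1\},\ldots,\{n\}$ and $[(n+1)..2n]$, the last
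one ordered from right to left. Fix a maximal w-collection $\Ws_0$ among the sets
outside $\Gs$ that are weakly separated from the rim. Let $\Ws$ be any maximal
w-collection in $\Ds_\Ss$. Then $\pad(\Ws)$ contains the rim, and
Proposition~\ref{pr:grid}(ii) shows that $\pad(\Ws)\cup\Ws_0$ is a maximal
w-collection in $\pad(\Ss)^\perp$. Hence
$$
|\Ws|=n^2+1-|\Ws_0|-\sum\nolimits_t\delta(I_t,J_t).
$$
Taking $\Ss=\emptyset$ and using Proposition~\ref{pr:grid}(iii), we find
$|\Ws_0|=\binom n2$. This gives the stated rank. The purity of cells follows
from~\eqref{eq:cells}. \qed

\section{Limits of weak purity}\label{sec:limits}

\subsection{A simple cycle}

Theorem~\ref{tm:strong} has no weak analogue, even for the simplest patterns. Take
$n=6$ and the cycle of 1-edges
$$
\emptyset,\ 1,\ 13,\ 123,\ 1235,\ 12345,\ 123456,\ 23456,\ 2456,\ 456,\ 46,\ 6 .
$$
For nearly vertical $\xi_i$, its first half lies to the left of its second half,
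so the curve is simple.

A set crosses $13$ exactly when it contains $2$, does not contain $3$, and differs
from $12$. Similar rules hold for $1235$, $46$ and $2456$, and the other vertices
cross nothing. It follows that $\Ds_\Ss$ consists of the unions of the sets
$1,23,45,6$, together with $12,1234,56,3456$. The crossing pairs in $\Ds_\Ss$ are
$\{145,236\}$ and the consecutive pairs of the hexagon
$$
145,\quad 23,\quad 1456,\quad 236,\quad 45,\quad 1236 .
$$
These six sets lie inside the curve. Both $\{23,45\}$ and $\{45,145,1456\}$ are
maximal w-collections among them. Thus the interior of the curve is not w-pure.

\subsection{Positive excess: proof of Theorem~\ref{tm:sharp}}

The ``if'' part is contained in Theorem~\ref{tm:weak}. Suppose that the shape has
blocks $B,B'$ of different colours with $|B|+|B'|>d$. Realize it by disjoint sets
$I,J\in\Delta_n^d$, where $n=2d+N$, and put $E:=I\cup J$. Let the remaining
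elements $o_1,\ldots,o_N$ form an interval $O$ lying between two consecutive
blocks. If $B,B'$ are consecutive, place $O$ between them. We show that
$\{I,J\}^\perp$ is not w-pure for large $N$.

Take a maximal w-collection in $\Delta_n^d$ containing $I$ and the rim of a grid of
the pair, and delete its members that lie in the grid. By
Theorem~\ref{tm:grass} and Proposition~\ref{pr:grid}, we obtain a w-collection in
$\{I,J\}^\perp$ with at least $dN$ members.

To find a smaller maximal collection, put $M:=E\sm(B\cup B')$. Then $0<|M|<d$.
Choose $T$ with $M\subseteq T\subseteq E$ and $|T|=d-1$. It contains neither $B$
nor $B'$, because $M\cup B$ and $M\cup B'$ have more than $d$ elements. Each set
$S_t:=T\cup\{o_t\}$ belongs to $\{I,J\}^\perp$, since $I\sm S_t$ and $J\sm S_t$
each lie in one block. Extend $\{S_1,\ldots,S_N\}$ to a maximal w-collection $\Ws$
in $\{I,J\}^\perp$.

All but at most $\binom{4d}d$ members $Z$ of $\Ws$ contain some $o_t$ with
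$d<t\le N-d$. Such a $Z$ misses some $o_u$ and $o_v$ with $u<t<v$. Unless $Z=S_t$,
it also misses some $x\in T$. If $Z$ had an element $y\in E\sm T$, then $x$, $y$,
$o_t$ and one of $o_u,o_v$ would show that $Z$ crosses $S_u$ or $S_v$. If $Z$
missed an element $o_w$ lying between two elements of $Z\cap O$, it would cross
$S_w$. So $Z$ is the union of a subset of $T$ and a nonempty interval of $O$. Let
$\Fs_t$ be the family of the sets $Z\cap T$ for those $Z$ whose interval starts at
$o_t$. Then
$$
|\Ws|\le\binom{4d}d+\sum\nolimits_t|\Fs_t| .
$$

No such $Z$ misses exactly one element $x$ of $M$. Suppose otherwise, and say that
$B\subseteq I$ and $x\in I$. Choose $y\in B\sm T$. Each of the two arcs between
$x$ and $y$ contains a $J$-block other than $B'$, or else contains $O$. So both
arcs meet $Z\sm I$, and $Z$ crosses $I$, which is impossible. Consequently $\Fs_t$
is not a maximal chain of subsets of $T$. If it is a chain, then $|\Fs_t|\le d-1$.

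Finally, suppose that incomparable sets $T',T''$ belong to both $\Fs_t$ and
$\Fs_{t'}$, where $t'\ge t+d$. Take $x\in T'\sm T''$ and $y\in T''\sm T'$. After
possibly interchanging $T'$ and $T''$, the elements $o_t,o_{t'},x,y$ are cyclically
ordered. Then the member of $\Ws$ given by $T',t$ crosses the one given by
$T'',t'$, a contradiction. So each incomparable pair occurs for at most $d$ values
of $t$, and all but at most $d\,4^d$ of the families $\Fs_t$ are chains. Therefore
$|\Ws|\le(d-1)N+c$, where $c$ depends only on $d$. This is less than $dN$ for
large $N$. \qed

\subsection{Overlapping balanced pairs}

Condition (P1) cannot be dropped, even when all crossing pairs are balanced. Split
$[31]$ into $A=[1..8]$, $\{9\}$, $B=[10..17]$ and $C=[18..31]$. Let
$\Ss\subseteq\Delta_{31}^{15}$ consist of the four sets
$$
\begin{array}{lcccc}
   & A & 9 & B & C\\
S  & 11111111 & 1 & 00010001 & 00100100100100\\
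S' & 00000000 & 0 & 11101110 & 11011011010011\\
T  & 10001000 & 1 & 11111111 & 00100100100100\\
T' & 01110111 & 0 & 00000000 & 11001011011011
\end{array}
$$
The reflection $i\mapsto18-i \pmod{31}$ swaps $S$ with $T$ and $S'$ with $T'$. The
pairs $\{S,T\}$ and $\{S',T'\}$ are weakly separated. The pairs $\{S,S'\}$ and
$\{T,T'\}$ have excess $9+3-15<0$, and the other two have excess $5+2-9<0$.

The sets $X_1:=[2..8]\cup B$, $X_2:=A\cup[10..16]$ and $Y:=\{9\}\cup C$ belong to
$\Ss^\perp$. The first two are weakly separated, and both cross $Y$. We claim that
$Y$ is the only member of $\Ss^\perp$ that crosses $X_1$ or $X_2$. Then in any
maximal w-collection containing $Y$ we can replace $Y$ by $X_1$ and $X_2$, so
$\Ss^\perp$ is not w-pure.

Let $Z\in\Ss^\perp$ cross $X_1$ or $X_2$. Then $9\in Z$, and $Z$ misses some
$u\in A$ and some $v\in B$. By Lemma~\ref{lm:regular}, $Z$ is regular with respect
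to $S,S'$. So no four cyclically ordered elements from different blocks of this
pair lie alternately in and out of $Z$. Applying this to $9,v,y,w$, and then
reflecting, we obtain two rules:
\begin{itemize}
\item if $y<w$ in $C\sm\{28\}$ lie in different blocks of $S,S'$ and $y\in Z$,
then $w\in Z$;
\item if $w<y$ in $C\sm\{21\}$ lie in different blocks of $T,T'$ and $y\in Z$,
then $w\in Z$.
\end{itemize}
The elements $20$ and $29$ are one-element blocks of both pairs. If $Z$ meets $C$,
the rules put one of them in $Z$, then both, and then all of $C$. So $Z=Y$. If $Z$
avoids $C$, then $Z=[17]\sm\{u,v\}$. Here $v=17$, since otherwise $9,v,17,18$ is a
forbidden quadruple. By reflection, $u=1$. Then $Z$ is an interval and crosses
nothing, a contradiction. This proves the claim.
\medskip

Theorem~\ref{tm:weak} remains a sufficient condition only: we do not classify all
$\Ss$ for which $\Ds_\Ss$ is w-pure. In particular, we leave open whether purity
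persists under (P1) when several pairs have zero excess.

\begin{thebibliography}{9}

\bibitem{DKK2} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, On maximal weakly
separated set-systems, \textsl{J. Algebr. Comb.} \textbf{32} (2010) 497--531.

\bibitem{DKK3} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, The purity of
set-systems related to Grassmann necklaces, \textsl{arXiv}:1312.3121 (2013).

\bibitem{DKK} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, Combined tilings and
separated set-systems, \textsl{arXiv}:1401.6418 (2014).

\bibitem{FG} M.~Farber and P.~Galashin, Weak separation, pure domains and cluster
distance, \textsl{arXiv}:1612.05387 (2016).

\bibitem{LZ} B.~Leclerc and A.~Zelevinsky, Quasicommuting families of quantum
Pl\"ucker coordinates, \textsl{Amer. Math. Soc. Transl. Ser.~2} \textbf{181}
(1998) 85--108.

\bibitem{OPS} S.~Oh, A.~Postnikov and D.E.~Speyer, Weak separation and plabic
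graphs, \textsl{arXiv}:1109.4434 (2011).

\bibitem{OS} S.~Oh and D.E.~Speyer, Links in the complex of weakly separated
collections, \textsl{arXiv}:1405.5191 (2014).

\end{thebibliography}
\end{document}
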